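\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{latexsym}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ov}{\overline}
\newtheorem{theorem}{Theorem}[section]

\begin{document}
\title{A Short Proof of the Fang--Xia Bounds\\ for Lower Order Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\renewcommand{\thefootnote}{}
\footnotetext{Key words and phrases: Sums of eigenvalues, closed hypersurfaces, Gauss map, Bessel's inequality, Steklov and Wentzell problems.}

\begin{abstract}
The two sharp upper bounds of Fang and Xia for the sum of the first $n$ non-zero Laplace eigenvalues of a closed hypersurface in $\R^n$ are derived, with their equality cases, from Bessel's inequality for the Gauss map. Their bounds for sums of biharmonic Steklov and Wentzell eigenvalues follow from the same argument.
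\end{abstract}

\section{Introduction and the main results}

Let $M$ be a smooth closed connected hypersurface embedded in $\R^n$, $n\geq 2$, and let $\om$ be the domain it encloses. We write $|M|$ for the area of $M$, $|\om|$ for the volume of $\om$, and
\[
0=\la_0<\la_1\leq\la_2\leq\cdots
\]
for the eigenvalues of the Laplacian of $M$, listed with multiplicity.

Upper bounds for $\la_1$ in terms of the shape of $M$ go back to Bleecker--Weiner \cite{bw} and Reilly \cite{r}; see \cite{cha}, \cite{che}, \cite{h} for later developments. One of Reilly's estimates involves only area and volume:
\begin{equation}\label{reilly}
\la_1\leq\frac{n-1}{n^2}\cdot\frac{|M|^2}{|\om|^2}.
\end{equation}
Fang and Xia showed that $\la_1$ can be replaced here by the average of $\la_1,\dots,\la_n$, and they found a companion bound involving the mean curvature $H$. The purpose of this note is to give a simpler proof of their theorem.

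\begin{theorem}[{\cite[Theorem 1.1]{fx}}]\label{th1}
With the notation above,
\begin{equation}\label{A}
\sum_{i=1}^n\la_i\leq\frac{n-1}{n}\cdot\frac{|M|^2}{|\om|^2}
\end{equation}
and
\begin{equation}\label{B}
\sum_{i=1}^n\la_i\leq\frac{(n-1)\sqrt{|M|}}{|\om|}\left(\int_M H^2\right)^{1/2}.
\end{equation}
Each of these is an equality exactly when $M$ is a round sphere.
\end{theorem}

The only earlier proof we know is that of \cite{fx}, which assigns one coordinate function to each eigenvalue. The axes are first adapted to the eigenfunctions by a QR factorization. Each $\la_i$ is then estimated by a chain of Cauchy--Schwarz inequalities, one chain for (\ref{A}) and another for (\ref{B}). Equality in (\ref{A}) is settled by returning to the eigenvalue equation, and equality in (\ref{B}) is left to similar arguments.

Our proof rests on one observation: \emph{the gradients of orthonormal affine functions are, up to the factor $|\om|$, Fourier coefficients of the Gauss map}. Both bounds then come from Bessel's inequality. In both, equality makes the Gauss map affine, and this happens only on a sphere. No axes are chosen, no single eigenvalue is estimated, and the rigidity argument uses no eigenfunctions.

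Several ingredients are borrowed. Affine trial functions and the divergence theorem are the tools of \cite{r} and \cite{fx}. Inequality (\ref{fan}) below is Ky Fan's principle \cite{f}, whose short proof we include. Treating a trial space as a whole is a classical idea, used recently by He--Li--Tang \cite{hlt} for Neumann eigenvalues and, with the same affine space as here, by Zhang--Tang--Li \cite{ztl} for Steklov eigenvalues. The last step of (\ref{sine}) is the integral form of Welch's bound \cite{w}, and its diagonal part also appears in \cite{fx}. What we add is the use of Bessel's inequality for the Gauss map and the common treatment of the equality cases.

The argument applies as well to two boundary problems considered in \cite{fx}. Let $\om\subset\R^n$ be a bounded domain with smooth boundary. For $\tau>0$, the biharmonic Steklov eigenvalues $0=\la_{0,\tau}<\la_{1,\tau}\leq\cdots$ of Buoso--Provenzano \cite{bp} are the min-max values of $Q(u)/\int_{\pa\om}u^2$, where
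\begin{equation}\label{Q1}
Q(u)=\int_\om\left(|\na^2u|^2+\tau|\na u|^2\right).
\end{equation}
On a ball of radius $R$ the first $n$ non-zero ones equal $\tau/R$ (see \cite{bp}).

\begin{theorem}[{\cite[Theorem 1.3]{fx}}]\label{th2}
For every $\tau>0$,
\[
\sum_{i=1}^n\la_{i,\tau}\leq\frac{\tau|\pa\om|}{|\om|},
\]
and balls are the only domains giving equality.
\end{theorem}

For $\beta\geq0$, the Wentzell eigenvalues $0=\la_{0,\beta}<\la_{1,\beta}\leq\cdots$ are defined in the same way from
\begin{equation}\label{Q2}
Q(u)=\int_\om|\na u|^2+\beta\int_{\pa\om}|\ov\na u|^2,
\end{equation}
where $\ov\na$ is the tangential gradient. The case $\beta=0$ is the Steklov problem. On a ball of radius $R$ the first $n$ non-zero eigenvalues equal $1/R+(n-1)\beta/R^2$ (see \cite{dkl}).

\begin{theorem}[{\cite[Theorem 1.4]{fx}}]\label{th3}
For every $\beta\geq0$,
\[
\sum_{i=1}^n\la_{i,\beta}\leq\frac{|\pa\om|}{|\om|}+\frac{(n-1)\beta}{n}\cdot\frac{|\pa\om|^2}{|\om|^2},
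\]
and balls are the only domains giving equality.
\end{theorem}

\section{A Proof of Theorem \ref{th1}}

Let $\nu$ be the outward unit normal, $\ov\Delta$ the Laplacian of $M$, and $\|\cdot\|$ the norm of $L^2(M)$. The mean curvature is normalized by $\ov\Delta x=-(n-1)H\nu$.

\vskip0.3cm
{\it Proof of Theorem \ref{th1}.} The affine functions with mean zero on $M$ form an $n$-dimensional subspace of $L^2(M)$, since $M$ lies in no hyperplane. Take any orthonormal basis $\phi_1,\dots,\phi_n$ of it, and let $a_i=\na\phi_i\in\R^n$ be the constant Euclidean gradients. Ky Fan's principle says that
\begin{equation}\label{fan}
\sum_{i=1}^n\la_i\leq\sum_{i=1}^n\int_M|\ov\na\phi_i|^2.
\end{equation}
Indeed, expanding $\phi_i=\sum_{k\geq1}c_{ik}u_k$ in orthonormal eigenfunctions gives
\[
\int_M|\ov\na\phi_i|^2=\sum_{k\geq1}\la_kc_{ik}^2\geq\la_n-\sum_{k=1}^n(\la_n-\la_k)c_{ik}^2,
\]
and we sum over $i$, using $\sum_ic_{ik}^2\leq\|u_k\|^2=1$.

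By the divergence theorem, $\int_M\phi_i\,\nu=|\om|\,a_i$. The affine map
\[
Y=|\om|\sum_{i=1}^n\phi_i\,a_i
\]
is therefore the orthogonal projection of $\nu$, component by component, onto the span of the $\phi_i$. For any linear map $L$ of $\R^n$, the projection of $L\nu$ is $LY$, so Bessel's inequality reads
\begin{equation}\label{bessel}
|\om|^2\sum_{i=1}^n|La_i|^2=\|LY\|^2\leq\|L\nu\|^2,
\end{equation}
with equality only if $LY=L\nu$ on $M$.

To get (\ref{A}), let $L$ be the orthogonal projection onto $T_qM$. Then $La_i=\ov\na\phi_i(q)$ and $|L\nu(p)|^2=1-\langle\nu(p),\nu(q)\rangle^2$. Integrating (\ref{bessel}) over $q\in M$, we find
\begin{align}
|\om|^2\sum_{i=1}^n\int_M|\ov\na\phi_i|^2
&\leq\int_M\int_M\left(1-\langle\nu(p),\nu(q)\rangle^2\right)dp\,dq\nonumber\\
&=|M|^2-\sum_{j,k=1}^n\left(\int_M\nu_j\nu_k\right)^2\leq\frac{n-1}{n}|M|^2,\label{sine}
\end{align}
because the $n$ numbers $\int_M\nu_j^2$ add up to $|M|$. With (\ref{fan}), this is (\ref{A}).

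To get (\ref{B}), let $L=I$, so that $\|Y\|\leq\|\nu\|=\sqrt{|M|}$. As $\ov\Delta\phi_i=-(n-1)H\langle a_i,\nu\rangle$, integration by parts in (\ref{fan}) yields
\begin{equation}\label{mean}
|\om|\sum_{i=1}^n\la_i\leq(n-1)\int_MH\langle Y,\nu\rangle\leq(n-1)\|H\|\,\|Y\|\leq(n-1)\|H\|\sqrt{|M|}.
\end{equation}

It remains to discuss equality. On a sphere of radius $R$, both sides of (\ref{A}) and of (\ref{B}) equal $n(n-1)/R^2$. For the converse, note that every hyperplane through the origin is a tangent space $T_qM$: take for $q$ a point of $M$ where the height above the hyperplane is largest.

Equality in (\ref{B}) forces $\|Y\|=\|\nu\|$, hence $\nu=Y$. Equality in (\ref{A}) makes each value of $\nu-Y$ orthogonal to every $T_qM$, and again $\nu=Y$. In either case $\nu(x)=Bx+c$ on $M$, for a constant matrix $B$ and a constant vector $c$. Since $d\nu_q$ maps $T_qM$ into itself, $B$ preserves every hyperplane, hence every line, and so $B=bI$. Here $b\neq0$, as $\nu$ is not constant. Thus the closed hypersurface $M$ lies in the sphere $|bx+c|=1$, and so coincides with it. \hfill$\Box$

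\vskip0.3cm
{\bf Remark 2.1.} The proof gives a little more than was stated. If $\theta(p,q)$ is the angle between $\nu(p)$ and $\nu(q)$, then (\ref{fan}) and the first line of (\ref{sine}) show that
\[
\sum_{i=1}^n\la_i\leq\frac1{|\om|^2}\int_M\int_M\sin^2\theta(p,q)\,dp\,dq.
\]
This is sharper than (\ref{A}) unless $\int_M\nu\otimes\nu$ is a multiple of the identity. By (\ref{mean}), the factor $\sqrt{|M|}$ in (\ref{B}) can likewise be lowered to $(|M|-\|\nu-Y\|^2)^{1/2}$.

\vskip0.2cm
{\bf Remark 2.2.} We took $M$ connected, as the convention $\la_0<\la_1$ of \cite{fx} requires. If the boundary $M$ of a domain $\om$ is disconnected, then (\ref{A}) and (\ref{B}) hold strictly for its first $n$ non-zero eigenvalues. It suffices to apply the theorem to the outer component of $M$, whose spectrum is part of that of $M$, and which has smaller area, no larger $\int H^2$, and larger enclosed volume.

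\section{Proofs of Theorems \ref{th2} and \ref{th3}}

Put $M=\pa\om$ and keep the notation of Section 2. Now $M$ may be disconnected, but connectedness played no part in (\ref{bessel}), in (\ref{sine}), or in the proof that $\nu=Y$ only on a sphere.

Let $Q$ be either of the forms (\ref{Q1}) and (\ref{Q2}), with eigenvalues $\mu_k$ and eigenfunctions $u_k$ orthonormal in $L^2(M)$, and set $c_{ik}=\int_M\phi_iu_k$. The function $\phi_i-\sum_{k=1}^nc_{ik}u_k$ is orthogonal to $u_0,\dots,u_n$, both in $L^2(M)$ and with respect to $Q$. Hence $Q(\phi_i)\geq\mu_n-\sum_{k=1}^n(\mu_n-\mu_k)c_{ik}^2$, and as before
\begin{equation}\label{fanQ}
\sum_{i=1}^n\mu_i\leq\sum_{i=1}^nQ(\phi_i).
\end{equation}
Moreover, (\ref{bessel}) with $L=I$ gives
\begin{equation}\label{stek}
\sum_{i=1}^n\int_\om|\na\phi_i|^2=|\om|\sum_{i=1}^n|a_i|^2\leq\frac{|\pa\om|}{|\om|},
\end{equation}
where equality implies $\nu=Y$, and therefore that $\om$ is a ball.

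\vskip0.3cm
{\it Proof of Theorem \ref{th2}.} Since $\na^2\phi_i=0$, the bound follows from (\ref{fanQ}) and (\ref{stek}). Equality in it requires equality in (\ref{stek}), so $\om$ is a ball. On a ball of radius $R$ both sides are $n\tau/R$. \hfill$\Box$

\vskip0.3cm
{\it Proof of Theorem \ref{th3}.} In (\ref{fanQ}), estimate the interior terms by (\ref{stek}) and the boundary terms by (\ref{sine}). Equality again requires equality in (\ref{stek}). On a ball of radius $R$ both sides are $n/R+n(n-1)\beta/R^2$. \hfill$\Box$

\end{document}
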